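\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\jj}{\mathfrak j}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\nab}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Euler equations and nonlinear shells]
{Local well-posedness for the three dimensional Euler equations coupled to a nonlinear Koiter shell}
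\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 74F10; Secondary: 35Q31, 35R35, 74K25.}
\keywords{Euler equations, Koiter shell, hydroelastic waves, local well-posedness}

\begin{document}

\begin{abstract}
An ideal fluid bounded by a thin elastic shell obeys the incompressible Euler equations, coupled to a quasilinear system on the moving boundary. That system is of Schr\"odinger type in the normal direction and of wave type in the tangential directions. Earlier existence results concern reduced models of the shell. In this article we prove local well-posedness for smooth data in three dimensions for the geometrically exact model, in which the shell has inertia, stretches, bends, and moves in all directions. The only structural assumption is a pointwise ellipticity condition. It holds for Koiter's energy at small strains, and we show that it cannot be dropped. There is no damping, and no restriction on the vorticity, the slip velocity or the sign of the pressure gradient. The proof uses a moving frame on the shell, in which the fluid acts as an added mass plus a bounded perturbation.
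\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we consider the Cauchy problem for a three dimensional ideal fluid in contact with a thin elastic shell. The shell has mass and resists both stretching and bending. The fluid slides along it, and neither of the two dissipates energy. This is the basic conservative model of hydroelasticity, with examples ranging from an ice sheet on the ocean to an elastic container filled with liquid.

The known existence theorems for inviscid fluids simplify the shell in one way or another. Here we prove local well-posedness for the full model, with an arbitrary smooth stored energy depending on the two fundamental forms.

\subsection{The Euler--shell equations}
Let $\Om$ be a bounded, connected, smooth domain in $\R^3$ or in $\T^2\times\R$, with outer unit normal $\nu$. Its boundary is a disjoint union of two closed surfaces: the shell $\Si\neq\emptyset$, and a rigid wall $\Gamma$, which may be empty. We write $dS$ for the area element of $\Si$.

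The position of the shell at time $t$ is an embedding $F(t)$ of $\Si$, and the fluid occupies the domain $\Om_t$ bounded by $F(t,\Si)$ and $\Gamma$. Let $n$ be the outer unit normal along $F$, and set
\[
g_{ij}=\pa_iF\cdot\pa_jF,\qquad b_{ij}=n\cdot\pa_i\pa_jF,\qquad N\,dS=n\,dS_g .
\]
The shell has a smooth mass density $\varrho(x)>0$ and an elastic energy
\[
E(F)=\int_\Si W(x,g,b)\,dS,
\]
where $W$ is a smooth function. We denote by $E'(F)$ the gradient of $E$ in $L^2(dS)$. The main example is the energy of Koiter \cite{Koi,Cia},
\begin{equation}\label{koiter}
W=\Big[\frac h8\,\mathsf C(g-\bar g)+\frac{h^3}{24}\,\mathsf C(b-\bar b)\Big]\frac{dS_{\bar g}}{dS},
\qquad \mathsf C(e)=\mu_1|e|_{\bar g}^2+\mu_2(\tr_{\bar g}e)^2 .
\end{equation}
Here $h>0$ is the thickness, $\mu_1>0$ and $\mu_2\geq0$ are elastic constants, and $\bar g,\bar b$ are the fundamental forms of the natural state.

For a fluid of unit density and a constant gravity vector $\mathbf g$, the equations of motion are
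\begin{equation}\label{main}
\left\{\begin{aligned}
&u_t+u\cdot\nab u+\nab p=\mathbf g,\qquad \dv u=0 &&\text{in }\Om_t,\\
&\varrho F_{tt}+E'(F)=(p\circ F)N+\varrho\,\mathbf g &&\text{on }\Si,\\
&(u\circ F-F_t)\cdot n=0\ \text{ on }\Si,\qquad u\cdot\nu=0\ \text{ on }\Gamma .
\end{aligned}\right.
\end{equation}
Initial data $(F,F_t,u)|_{t=0}=(F_0,F_1,u_0)$ are called \emph{compatible} if $\dv u_0=0$ and the last line of \eqref{main} holds at $t=0$.

The coupling of a heavy hyperelastic sheet, subject to Kirchhoff's hypothesis, with an irrotational ideal fluid was formulated in three dimensions by Plotnikov and Toland \cite{PT}. For two dimensional irrotational hydroelastic waves, local well-posedness was proved by Ambrose and Siegel \cite{AS}, and by Liu and Ambrose \cite{LA} for a sheet with mass. In three dimensions, Wang and Yang \cite{WY} treated an interface whose elastic response is determined by its shape. Kukavica and Tuffaha \cite{KT} coupled the Euler equations to a linear plate that moves vertically. More recently, Kukavica, Tuffaha and Xu \cite{KTX} considered an elastic body immersed in an ideal fluid, for analytic data.

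The viscous problem has been studied much more. Cheng, Coutand and Shkoller \cite{CCS,CS} constructed strong solutions for the nonlinear Koiter shell, neglecting its inertia in three dimensions. Muha and Schwarzacher \cite{MS} kept the inertia and obtained weak solutions, with the displacement confined to a fixed direction at each point. Weak solutions for freely moving beams are found in \cite{KSS}. Breit, Mensah, Schwarzacher and Su \cite{BMSS} recently constructed strong solutions in three dimensions for an undamped linear shell. All of these works rely on the viscosity.

To our knowledge, no existence theorem for the full system \eqref{main} was available, even for irrotational flows.

\subsection{The choice of coordinates and frames}
Two difficulties must be resolved before one can estimate solutions of the linearized equations.

The first is in the shell. Bending controls two derivatives of the normal displacement, while stretching controls only one derivative of the tangential displacement. In the linear theory \cite{Cia} this splitting is fixed. Here it rotates with the solution, and the usual energy estimate in Cartesian components loses a derivative. We therefore work in a moving frame, in which the energy space does not depend on time.

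The second is the slip. The normal components of the two velocities agree, but the tangential ones do not, and the difference produces Kelvin--Helmholtz terms. We choose a fluid variable whose flux through the boundary involves only the normal displacement. The pressure is then a positive added mass plus terms that are bounded by the energy, whatever the size of the slip.

\subsection{Strong ellipticity}
Let $W_g$ and $W_b$ denote the partial derivatives of $W$, that is, the membrane stress and the bending moment. For $\omega\in T_x^*\Si$, $a\in T_x\Si$ and $\zeta\in\R$, set
\[
\gamma=\omega\otimes ga+ga\otimes\omega,\qquad
\beta=\zeta\,\omega\otimes\omega+\omega\otimes ba+ba\otimes\omega,
\]
where $ga=g(a,\cdot)$ and $ba=b(a,\cdot)$. With $D^2W$ the Hessian of $W$ in $(g,b)$, define
\begin{equation}\label{symbol}
\begin{aligned}
\mathcal S(\omega;a,\zeta)={}&D^2W\big[(\gamma,\beta),(\gamma,\beta)\big]+2W_g(\omega,\omega)\,g(a,a)\\
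&+2W_b(\omega,\omega)\big(\zeta\,\omega(a)+b(a,a)\big).
\end{aligned}
\end{equation}

\begin{defn}
An immersion $F$ is \emph{strongly elliptic} if $\mathcal S(\omega;a,\zeta)>0$ at every point of $\Si$, for all $\omega\neq0$ and $(a,\zeta)\neq0$.
\end{defn}

This is the Legendre--Hadamard condition for the shell. It is open in the $C^2$ topology.

\subsection{The main result}
We label the points of the shell by their initial positions, so that $F_0=\id$. This is no restriction, since the natural state is encoded in $W$.

\begin{thm}[Local well-posedness]\label{t:main}
Let $(F_0,F_1,u_0)$ be smooth compatible data, with $F_0=\id$ strongly elliptic. Then there is $T>0$ such that \eqref{main} has a unique smooth solution on $[0,T]$. The same holds, with the same $T$, for all compatible data in a $C^\infty$ neighbourhood of $(F_0,F_1,u_0)$, and the solution depends continuously on the data in $C^\infty$.
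\end{thm}

Functions on different fluid domains are compared using the map $\Phi$ of Section~\ref{s:frame}. The result extends to a shell that is wetted on both sides, or on neither.

\begin{thm}[Two fluids, or no fluid]\label{t:two}
The conclusions of Theorem~\ref{t:main} also hold in the following cases.
\begin{enumerate}
\item[a)] The shell divides a bounded smooth rigid container into two connected domains $\Om^\pm$. These hold ideal fluids of any constant densities $\rho^\pm>0$, and the force on the shell is $(p^+-p^-)N$, with $N$ pointing out of $\Om^+$. The pressures are unique up to a common function of time.
\item[b)] There is no fluid, and $\varrho F_{tt}+E'(F)=\varrho\,\mathbf g$.
\end{enumerate}
\end{thm}

Some comments on these statements are in order.
\begin{itemize}
\item The data may be large, and the shell may have any topology. The vorticity and the slip $u\circ F-F_t$ are arbitrary, and no Rayleigh--Taylor sign condition is needed.
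\item The results are in the smooth category. We do not identify a Sobolev space in which the problem is well-posed without loss of derivatives.
\item Energies invariant under reparametrization, such as the Willmore energy, describe fluid membranes. They have a degenerate $\mathcal S$ and are not covered.
\end{itemize}

For Koiter's energy, the hypothesis holds throughout the small strain regime for which the model was designed. Displacements and rotations may be large.

\begin{ex}[Koiter shells at small strains]
There is $\epsilon_0>0$, depending only on $\mu_2/\mu_1$, such that $F$ is strongly elliptic for \eqref{koiter} whenever
\[
|g-\bar g|+h|b-\bar b|\leq\epsilon_0,\qquad h|\bar b|\leq1,
\]
with norms taken in $\bar g$. Indeed, let $|\omega|=1$ and divide $\mathcal S$ by $\mu_1\,dS_{\bar g}/dS$. The first term in \eqref{symbol} is $\gtrsim h|a|^2+h^3|\beta|^2$. Since $|\zeta|\lesssim|\beta|+|b||a|$, the other two are bounded by a constant times
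\[
h|g-\bar g||a|^2+h^3|b-\bar b|\big(|\beta||a|+|b||a|^2\big)\lesssim\epsilon_0\big(h|a|^2+h^3|\beta|^2\big).
\]
\end{ex}

On the other hand, some such hypothesis is needed.

\begin{prop}[Ill-posedness under strong compression]\label{p:ill}
Let $\Om=\T^2\times(-1,0)$, $\Si=\{x_3=0\}$, $\varrho=1$ and $\mathbf g=0$. Take the energy \eqref{koiter} with $\bar b=0$ and $\bar g=\operatorname{diag}(\ell^2,1)$, where $\ell^2>3$. Then there are $\epsilon>0$, times $t_j\to0$, and smooth solutions of \eqref{main} on $[0,t_j]$, whose data converge in $C^\infty$ to the equilibrium $(\id,0,0)$, while $\|F_j(t_j)-\id\|_{C^1}\geq\epsilon$.
\end{prop}

\subsection{An overview of the paper}
In Section~\ref{s:frame} we move the problem to a fixed domain, introduce the frame and the fluid variable, and state the main linear result, Theorem~\ref{t:lin}. Section~\ref{s:spaces} contains the function spaces and the elliptic bounds. In Section~\ref{s:data} we show that compatible data determine the Taylor series of the solution at $t=0$.

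The linear analysis occupies Sections~\ref{s:fluid} and~\ref{s:shell}. We first solve for the fluid, given the motion of the shell, and isolate the added mass operator, which is familiar from linear models \cite{CGN}. We then solve the shell equation with this added mass. Higher regularity comes from time derivatives and elliptic estimates, as in Dafermos and Hrusa \cite{DH}. Commuting with spatial derivatives would produce first order terms in the Schr\"odinger part of the system.

In Section~\ref{s:lwp} we pass to the nonlinear problem by the Nash--Moser theorem \cite{Ham}, which was used for free boundary Euler flows by Lindblad \cite{Lin} and Lannes \cite{Lan}. Proposition~\ref{p:ill} is proved in the last section.

\section{The linearized equations and the choice of frame}\label{s:frame}

Our aim in this section is to reduce the linearization of \eqref{main} to the system \eqref{lin}, in which the shell operator is symmetric and coercive on a fixed space.

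\subsection{The equations in a fixed domain}
For a function $\xi$ on $\Si$, let $\mathcal E\xi(x)=\chi(x)\xi(\operatorname{pr}x)$. Here $\operatorname{pr}$ is the nearest point projection to $\Si$, and $\chi$ is a cutoff which equals one near $\Si$ and is supported in a tubular neighbourhood away from $\Gamma$. Thus $\mathcal E:H^m(\Si)\to H^m(\Om)$ for all $m\ge0$. There is $\delta_0>0$ such that
\[
\Phi=\id+\mathcal E(F-\id)
\]
is a diffeomorphism from $\overline\Om$ to $\overline\Om_t$ whenever $\|F(t)-\id\|_{C^1}<\delta_0$. We set
\[
v=u\circ\Phi,\quad q=p\circ\Phi,\quad J=\det D\Phi,\quad c=(D\Phi)^{-1}(v-\Phi_t),\quad C=Jc,
\]
and
\[
K=J(D\Phi)^{-1}(D\Phi)^{-T},\qquad D_t=\pa_t+c\cdot\nab .
\]
On $\Si$ we have $N=J(D\Phi)^{-T}\nu$. Hence the last line of \eqref{main} becomes the \emph{linear} condition
\begin{equation}\label{tangent}
C\cdot\nu=0\quad\text{on }\pa\Om .
\end{equation}
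By Piola's identity, $J(\dv u)\circ\Phi=J_t+\dv C$. We take $U=(F,C,q)$ as the unknown, always subject to \eqref{tangent}, and recover $v=\Phi_t+D\Phi\,C/J$. Then \eqref{main} is equivalent to $\PP(U)=0$, where
\begin{equation}\label{P}
\PP(U)=\begin{pmatrix}
\varrho F_{tt}+E'(F)-qN-\varrho\,\mathbf g\\
D_tv+(D\Phi)^{-T}\nab q-\mathbf g\\
J_t+\dv C
\end{pmatrix}.
\end{equation}

A smooth $U$ on $[0,T]$ satisfying \eqref{tangent} is \emph{admissible} if, for each $t$, $F(t)$ is strongly elliptic and $\|F(t)-\id\|_{C^1}<\delta_0$. We linearize $\PP$ at an admissible $U$, which need not be a solution, in a direction
\[
\dot U=(\xi,\dot C,\pi),\qquad \dot C\cdot\nu=0\ \text{ on }\pa\Om .
\]
A \emph{coefficient} is a smooth function of $x$ and of the derivatives of $F,\Phi,C,q$ of order at most $r_0$, where $r_0$ is an absolute constant. We write $O_j(\cdot)$ for a linear differential expression of order at most $j$ in $(t,x)$ with such coefficients.

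\subsection{The frame on the shell}
We represent the displacement by a pair $y=(X,w)$, consisting of a vector field and a function on $\Si$:
\[
\xi=Ry:=F_*X+|N|^{-2}wN,\qquad w=\xi\cdot N .
\]
The pointwise adjoint satisfies $R^*N=\mathbf e:=(0,1)$. With $D$ the Levi-Civita connection of the reference surface, we put
\[
\jj y=(X,DX,w,Dw,D^2w),\qquad \VV^m=H^{m+1}\times H^{m+2},\qquad\VV=\VV^0 .
\]

\begin{lemma}\label{l:garding}
There are a symmetric matrix of coefficients $\mathsf A$ and a constant $\Lambda$ such that
\[
A:=R^*E''(F)R+\Lambda=\jj^*\mathsf A\,\jj,\qquad \langle Ay,y\rangle_{L^2}\gtrsim\|y\|_{\VV}^2 .
\]
The constants are locally uniform in $U$.
\end{lemma}

\begin{proof}
In this proof $\nab$ is the connection of $g$, and $\delta$ denotes differentiation along $F+s\xi$ at $s=0$. Write $z=w/|N|$ and $\theta_i=\nab_iz+b_{il}X^l$. Then
\[
\pa_i\xi=(\nab_iX^l-zb_i^l)\,\pa_lF+\theta_in,\qquad \delta n=-\theta^l\pa_lF .
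\]
Differentiating $n\cdot\pa_lF=0$ and $|n|^2=1$ twice gives $\delta^2n\cdot\pa_lF=-2\delta n\cdot\pa_l\xi$ and $\delta^2n\cdot n=-|\theta|^2$. Therefore
\begin{align*}
\delta g_{ij}&=\nab_iX_j+\nab_jX_i-2zb_{ij},&
\delta^2g_{ij}&=2\,\pa_i\xi\cdot\pa_j\xi,\\
\delta b_{ij}&=\nab_i\theta_j+b_{il}(\nab_jX^l-zb^l_j),&
\delta^2b_{ij}&=2\,\delta n\cdot\nab_i\nab_j\xi-|\theta|^2b_{ij}.
\end{align*}
We insert these in
\[
\langle E''(F)\xi,\xi\rangle=\int_\Si D^2W\big[(\delta g,\delta b),(\delta g,\delta b)\big]+W_g^{ij}\delta^2g_{ij}+W_b^{ij}\delta^2b_{ij}\ dS .
\]
The only term which is not a quadratic form in $\jj y$ is $-2W_b^{ij}\theta_l\nab_i\nab_jX^l$. One integration by parts turns it into
\[
2W_b^{ij}\big(\nab_i\nab_lz+b_{lm}\nab_iX^m\big)\nab_jX^l,
\]
plus quadratic terms in $\jj y$ with a factor $X$ or $\nab z$. By polarization, $R^*E''(F)R$ has the stated form.

Terms with a factor $X$, $z$ or $\nab z$ are bounded by $\epsilon\|y\|_\VV^2+C_\epsilon\|y\|_{L^2}^2$. What remains is a quadratic form in $(\nab X,\nab^2z)$, and its value at $\nab_iX^l=\omega_ia^l$, $\nab^2z=\zeta\,\omega\otimes\omega$ is exactly \eqref{symbol}. By compactness and homogeneity,
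\[
\mathcal S(\omega;a,\zeta)\gtrsim|\omega|^2|a|^2+|\omega|^4\zeta^2 .
\]
For frozen coefficients we use Plancherel's theorem, applying this bound to the real and imaginary parts of $(a,\zeta)=(i\hat X,-\hat z)$. A partition of unity then gives G\aa rding's inequality, which proves the lemma for large $\Lambda$.
\end{proof}

\subsection{The fluid variable}
Let $\Xi=\mathcal E\xi$ be the variation of $\Phi$, and $Y=(D\Phi)^{-1}\Xi$. We replace $\dot C$ by
\begin{equation}\label{V}
V=\dot C+\pa_t(JY)+\curl(Y\times C).
\end{equation}
This is a version of Alinhac's good unknown \cite{Ali}, adapted to the flux.

\begin{lemma}\label{l:good}
The variations of $J$ and $v$ satisfy
\[
\pa_t\dot J+\dv\dot C=\dv V,\qquad \dot v=J^{-1}D\Phi\,V+O_0(\Xi).
\]
Moreover, $\dot C\cdot\nu=0$ on $\pa\Om$ if and only if $V\cdot\nu=0$ on $\Gamma$ and
\[
V\cdot\nu=\sigma[w]:=w_t+\dv_\Si(wc)\quad\text{on }\Si .
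\]
\end{lemma}

\begin{proof}
Piola's identity gives $\dot J=\dv(JY)$, and the first formula follows. Expanding the curl,
\[
V=\dot C+J\,(D_tY-c\dv Y)+O_0(Y).
\]
Varying $v=\Phi_t+D\Phi\,C/J$, we find
\[
\dot v=D_t\Xi+J^{-1}D\Phi\,(\dot C-c\dot J)=D\Phi\,\big(D_tY+J^{-1}\dot C-c\dv Y\big)+O_0(Y).
\]
This is the second formula.

Near $\Gamma$ we have $Y=0$. On $\Si$ we have $JY\cdot\nu=\xi\cdot N=w$, and $\nu\cdot\curl G=\dv_\Si(G\times\nu)$ for any vector field $G$. By \eqref{tangent}, $(Y\times C)\times\nu=(Y\cdot\nu)C=wc$. Hence $V\cdot\nu=\dot C\cdot\nu+\sigma[w]$.
\end{proof}

\subsection{The linearized system}
The first component of $\PP'(U)\dot U$ is $\varrho\xi_{tt}+E''(F)\xi-\pi N+O_1(\xi)$, and we multiply it by $R^*$. The second is $D_t\dot v+(D\Phi)^{-T}\nab\pi+O_0(\dot v)+O_1(\Xi)$, and we multiply it by $J(D\Phi)^{-1}$. By the two lemmas, $\PP'(U)\dot U=f$ is equivalent to
\begin{subequations}\label{lin}
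\begin{align}
&\mathsf m\,y_{tt}+Ay=\pi\,\mathbf e+O_1(y)+f_1 &&\text{on }\Si,\label{lin-a}\\
&D_tV+K\nab\pi=O_0(V)+O_1(\Xi)+f_2 &&\text{in }\Om,\label{lin-b}\\
&\dv V=f_3\ \text{ in }\Om,\qquad V\cdot\nu=\sigma[w]\ \text{ on }\Si,\qquad V\cdot\nu=0\ \text{ on }\Gamma.\label{lin-c}
\end{align}
\end{subequations}
Here $\mathsf m=\varrho R^*R$ is positive definite, $\Xi=\mathcal E(Ry)$, and $f_1,f_2,f_3$ are the components of $f$ after these multiplications.

A smooth function on $[0,T]$ is called \emph{flat} if it vanishes to infinite order at $t=0$. We write $C^k_\tau$ for the space-time $C^k$ norm over $0\le t\le\tau$. The next theorem is the core of the paper.

\begin{thm}[The linearized problem]\label{t:lin}
Let $U$ be admissible on $[0,T]$. For each flat $f$, the equation $\PP'(U)\dot U=f$ has a unique flat solution $\dot U$. There is an absolute constant $r$ such that, for $k\geq0$ and $0<\tau\leq T$,
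\begin{equation}\label{tame}
\|\dot U\|_{C^k_\tau}\lesssim\|f\|_{C^{k+r}_\tau}+\big(1+\|U\|_{C^{k+r}_T}\big)\|f\|_{C^r_\tau}.
\end{equation}
The implicit constant is independent of $\tau$. It is uniform for $U$ in a $C^r_T$ neighbourhood of any admissible triple, and this neighbourhood does not depend on $k$.
\end{thm}

\section{Function spaces and notations}\label{s:spaces}

Here we set up norms that keep track of the high derivatives of $U$ through a single parameter. We then record the elliptic bounds in these norms.

Fix $k\geq1$, and let $U$ range over a small $C^{r_0+5}_T$ neighbourhood of an admissible triple. Put
\[
\la=\big(1+\|U\|_{C_T^{k+r_0+5}}\big)^{1/k}.
\]
Until the end of Section~\ref{s:shell}, implicit constants depend on $k$, $T$ and this neighbourhood, but \emph{not on} $\la$. By interpolation and the chain rule, every coefficient $\alpha$ satisfies
\begin{equation}\label{coef}
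\|\alpha\|_{C^j_T}\lesssim\la^{(j-5)_+},\qquad j\leq k+5 .
\end{equation}
We write $f^{(j)}=\pa_t^jf$. For functions on $\Om$ or $\Si$, at a fixed time, we define
\[
|f|_{m,s}=\sum_{l=0}^m\la^{m-l}\|f\|_{H^{l+s}},\qquad
\|f\|_{k,s}=\sum_{j=0}^k|f^{(j)}|_{k-j,s}.
\]
Negative and fractional $s$ are used only on $\Si$. Note that $\la^i|f|_{m,s}\leq|f|_{m+i,s}$. By \eqref{coef} and the Leibniz rule,
\begin{equation}\label{mult}
|\alpha^{(i)}f|_{m,s}\lesssim\la^{(i-1)_+}|f|_{m,s},\qquad |s|\leq2,\quad i+m\leq k+1 .
\end{equation}
In particular, multiplication by a coefficient is bounded in $\|\cdot\|_{k,s}$. The motion of the shell will be measured by
\[
\NN_k(y)=\|y_t\|_{k,0}+\|y\|_{k,1}.
\]
Then
\begin{equation}\label{first}
\|O_1(y)\|_{k,0}+\|O_1(\Xi)\|_{k,0}+\|\sigma[w]\|_{k,0}\lesssim\NN_k(y).
\end{equation}

Given a vector field $G$ on $\Om$ and a function $\sigma$ with mean zero on $\Si$, let $\phi=\mathcal T(t)(G,\sigma)$ be the solution of
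\begin{equation}\label{neumann}
\dv(K\nab\phi-G)=0\ \text{ in }\Om,\qquad
\nu\cdot(K\nab\phi-G)=\begin{cases}\sigma&\text{on }\Si,\\0&\text{on }\Gamma,\end{cases}
\qquad\int_\Si\phi\,dS=0 .
\end{equation}
The \emph{added mass operator} is $\GG(t)\sigma=\mathcal T(t)(0,\sigma)|_\Si$, extended by zero on constants. It is symmetric and nonnegative on $L^2(\Si)$, since $\int_\Si\sigma'\GG\sigma\,dS=\int_\Om K\nab\phi\cdot\nab\phi'\,dx$ for the corresponding potentials.

\begin{lemma}\label{l:neumann}
For time dependent $G$ and $\sigma$ we have
\begin{equation}\label{T-bd}
\|\mathcal T(G,\sigma)\|_{k,1}\lesssim\|G\|_{k,0}+\|\sigma\|_{k,-1/2}.
\end{equation}
For $s\in\{-1,0\}$ and $i+m\leq k+1$, the time derivatives of the operator $\GG$ satisfy
\begin{equation}\label{G-bd}
|\GG^{(i)}\sigma|_{m,s+1}\lesssim\la^{(i-1)_+}|\sigma|_{m,s}.
\end{equation}
\end{lemma}

\begin{proof}
The Lax--Milgram lemma and the usual regularity argument for \eqref{neumann} give
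\[
\|\phi\|_{H^{m+1}}\lesssim\|G\|_{H^m}+\|\sigma\|_{H^{m-1/2}}+\sum_{l=1}^m\|K\|_{C^l}\|\phi\|_{H^{m+1-l}} .
\]
Since $\|K\|_{C^l}\lesssim\la^{l-1}$ for $l\geq1$, induction on $m$ yields
\[
|\phi|_{m,s+1}\lesssim|G|_{m,s}+|\sigma|_{m,s-1/2},\qquad s\in\{0,1\}.
\]
If $G$ and $\sigma$ do not depend on time, then for $i\geq1$ the function $\phi^{(i)}$ solves \eqref{neumann} with data $\big(-\sum_{l\geq1}\binom ilK^{(l)}\nab\phi^{(i-l)},\,0\big)$. By \eqref{mult} and induction on $i$,
\[
|\mathcal T^{(i)}(G,\sigma)|_{m,s+1}\lesssim\la^{(i-1)_+}\big(|G|_{m,s}+|\sigma|_{m,s-1/2}\big),\qquad s\in\{0,1\}.
\]
The Leibniz rule now gives \eqref{T-bd}, and the trace theorem gives \eqref{G-bd} for $s=\pm\frac12$.

On $\Si$, the norm $|f|_{m,s}$ is equivalent to $\|(\la^2-\Delta)^{m/2}(1-\Delta)^{s/2}f\|_{L^2}$, uniformly in $\la$. We may therefore interpolate to obtain the case $s=0$. As $\GG^{(i)}$ is symmetric, the bound from $L^2$ to $H^1$ implies the same bound from $H^{-1}$ to $L^2$. The case $s=-1$ follows, because $|f|_{m,s}=\la^m\|f\|_{H^s}+|f|_{m-1,s+1}$ for $m\geq1$.
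\end{proof}

\section{The initial data}\label{s:data}

Since Theorem~\ref{t:lin} concerns flat functions, we first solve the nonlinear problem to infinite order at $t=0$. No compatibility conditions of higher order appear.

\begin{lemma}\label{l:formal}
Consider smooth compatible data, with $F_0$ strongly elliptic and $\|F_0-\id\|_{C^1}<\delta_0$.
\begin{enumerate}
\item[a)] On a short time interval there is an admissible $U$ with these data such that $\PP(U)$ is flat. Any two such triples differ by a flat one.
\item[b)] Let $U$ be as in a) on $[0,T]$, and let a sequence of compatible data converge in $C^\infty$ to the data of $U$. Then there are $U_j\to U$ in $C^\infty$ on $[0,T]$, having these data, such that $\PP(U_j)$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
We determine the time derivatives of $F,v,q$ at $t=0$ by induction. Suppose that those of $F$ are known up to order $j+1$, those of $v$ up to order $j$, and those of $q$ up to order $j-1$. Differentiate the first two equations in \eqref{P} $j$ times. Differentiate the divergence condition and the boundary conditions $j+1$ times. With dots denoting known terms, we get at $t=0$
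\begin{gather*}
\varrho F^{(j+2)}=q^{(j)}N+\cdots,\qquad v^{(j+1)}=-(D\Phi)^{-T}\nab q^{(j)}+\cdots,\qquad
\dv\big(J(D\Phi)^{-1}v^{(j+1)}\big)=\cdots,\\
(v^{(j+1)}-F^{(j+2)})\cdot N=\cdots\ \text{ on }\Si,\qquad v^{(j+1)}\cdot\nu=0\ \text{ on }\Gamma .
\end{gather*}
Eliminating $F^{(j+2)}$ and $v^{(j+1)}$ leaves
\begin{equation}\label{robin}
\begin{gathered}
\dv(K\nab q^{(j)})=\cdots\ \text{ in }\Om,\\
\nu\cdot K\nab q^{(j)}+\varrho^{-1}|N|^2q^{(j)}=\cdots\ \text{ on }\Si,\qquad
\nu\cdot K\nab q^{(j)}=\cdots\ \text{ on }\Gamma .
\end{gathered}
\end{equation}
This Robin problem is coercive. It has a unique smooth solution, which depends continuously on the data. Hence there is a unique formal power series solution $(F,C,q)$, and all coefficients of $C$ are tangent to $\pa\Om$.

By Borel's lemma this is the Taylor series of a smooth triple. Subtracting a fixed linear extension of the normal component of $C$ enforces \eqref{tangent} without changing the series. This proves a). The map taking a triple to its Taylor series is thus a continuous surjection of Fr\'echet spaces. It is open, so convergent sequences can be lifted, and b) follows.
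\end{proof}

\section{Estimates for the fluid}\label{s:fluid}

In this section the motion of the shell is given, and we compute the pressure that the fluid exerts on it.

\begin{prop}\label{p:fluid}
Let $y=(X,w)$ and $f_2$ be flat, with $\int_\Si w\,dS=0$, and let $f_3=0$. Then \eqref{lin-b}--\eqref{lin-c} has a flat solution $(V,\pi)$, unique up to adding a function of time to $\pi$. For a suitable normalization of $\pi$,
\begin{equation}\label{pressure}
\pi|_\Si=-\GG w_{tt}+\RR(y,f_2),
\end{equation}
where $\RR$ is linear, and
\begin{equation}\label{fluid-bd}
\|\RR(y,f_2)(t)\|_{k,0}+\|V(t)\|_{k,0}+\|\pi(t)\|_{k-1,0}\lesssim\sup_{[0,t]}\big(\NN_k(y)+\|f_2\|_{k,0}\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The potential part.}
The flux $\sigma=\sigma[w]$ has mean zero, so we may set
\[
\phi=\mathcal T(0,\sigma),\qquad V=Z+K\nab\phi,\qquad \pi=\Pi-D_t\phi .
\]
Then \eqref{lin-c} says that $Z$ is \emph{solenoidal}, meaning that it is divergence free and tangent to $\pa\Om$. Since $D_t(K\nab\phi)=K\nab D_t\phi+O_0(\nab\phi)$, equation \eqref{lin-b} becomes
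\begin{equation}\label{Z}
Z_t+\mathcal L_cZ+K\nab\Pi=BZ+G,\qquad \mathcal L_cZ=c\cdot\nab Z-Z\cdot\nab c+Z\dv c .
\end{equation}
Here $B$ is a matrix of coefficients and $G=O_0(\nab\phi)+O_1(\Xi)+f_2$. By \eqref{first} and \eqref{T-bd},
\begin{equation}\label{G-src}
\|\phi\|_{k,1}+\|G\|_{k,0}\lesssim\NN_k(y)+\|f_2\|_{k,0}.
\end{equation}

\medskip
\emph{Step 2: The solenoidal part.}
If $Z$ is solenoidal, then so is $\mathcal L_cZ=\curl(Z\times c)$, because both $Z$ and $c$ are tangent to $\pa\Om$. Normalizing $\Pi$ to have mean zero on $\Si$, we see that \eqref{Z} is equivalent to $\Pi=\mathcal T(BZ+G,0)$ together with
\begin{equation}\label{Z2}
Z_t+\mathcal L_cZ=\mathbb P(BZ+G),\qquad \mathbb PH:=H-K\nab\mathcal T(H,0).
\end{equation}
The operator $\mathbb P$ takes values in solenoidal fields, and it is bounded in $\|\cdot\|_{k,0}$ by \eqref{T-bd}.

The flow of $c$ preserves $\overline\Om$, and $\pa_t+\mathcal L_c$ transports $Z$ along this flow as a vector density. So for each flat solenoidal $H$, the equation $Z_t+\mathcal L_cZ=H$ has a unique flat solution, which is solenoidal. To estimate it, apply space-time derivatives of order at most $k$ and use the $L^2$ estimate for $D_t$. There is no boundary term, by \eqref{tangent}. A commutator with $l\geq1$ derivatives on $c$ has a coefficient of size $O(\la^{l-1})$ and $l-1$ fewer derivatives on $Z$. Gronwall's inequality therefore gives
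\[
\|Z(t)\|_{k,0}\lesssim\int_0^t\|H\|_{k,0}\,ds .
\]
It follows that Picard iteration for \eqref{Z2} converges for every $k$, to the unique flat solution, and
\begin{equation}\label{Z-bd}
\|Z(t)\|_{k,0}+\|\Pi(t)\|_{k,1}\lesssim\sup_{[0,t]}\|G\|_{k,0}.
\end{equation}
With \eqref{G-src}, this bounds $V$ and $\pi$ as claimed.

\medskip
\emph{Step 3: The trace of the pressure.}
On $\Si$ we have $\phi=\GG\sigma$, and $c\cdot\nab$ is a tangential derivative. Thus \eqref{pressure} holds with
\[
\RR=\Pi|_\Si-\GG^{(1)}\sigma-c\cdot\nab_\Si\GG\sigma-\GG\dv_\Si\pa_t(wc).
\]
The first term is bounded by \eqref{Z-bd} and the trace theorem. For the second and third we use \eqref{G-bd} with $s=0$, the Leibniz rule and \eqref{first}. For the last we use \eqref{G-bd} with $s=-1$:
\[
\|\GG\dv_\Si\pa_t(wc)\|_{k,0}\lesssim\|\dv_\Si\pa_t(wc)\|_{k,-1}\lesssim\|\pa_t(wc)\|_{k,0}\lesssim\NN_k(y).
\]
This completes the proof of \eqref{fluid-bd}.
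\end{proof}

\section{Estimates for the shell and the linearized problem}\label{s:shell}

We now move the leading part of the pressure to the left side of \eqref{lin-a}. This produces the mass operator
\[
My=\mathsf m\,y+(\GG w)\,\mathbf e ,
\]
which is symmetric and uniformly positive on $L^2$. By \eqref{mult} and \eqref{G-bd}, for $i+m\leq k+1$,
\begin{equation}\label{MA}
|M^{(i)}y|_{m,0}\lesssim\la^{(i-1)_+}|y|_{m,0},\qquad
|\langle A^{(i)}y,y'\rangle|\lesssim\la^{(i-1)_+}\|y\|_\VV\|y'\|_\VV .
\end{equation}
The second bound is where the moving frame is needed: the time derivatives of $A$ are bounded on the same space on which $A$ is coercive.

\subsection{The shell with added mass}

\begin{prop}\label{p:shell}
For each flat $f$ there are a unique flat $y=(X,w)$ and a unique flat function $\pi_0(t)$ such that
\begin{equation}\label{shell}
My_{tt}+Ay=f+\pi_0\,\mathbf e,\qquad\int_\Si w\,dS=0 .
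\end{equation}
They satisfy
\begin{equation}\label{shell-bd}
\NN_k(y)(t)+\sum_{j<k}|\pi_0^{(j)}(t)|\lesssim\int_0^t\|f\|_{k,0}\,ds .
\end{equation}
\end{prop}

\begin{proof}
We first prove \eqref{shell-bd} for smooth flat solutions, which also gives uniqueness. Denote its right side by $I(t)$.

\medskip
\emph{Step 1: Time derivatives.}
Let
\[
e_j=\|y^{(j+1)}\|_{L^2}+\|y^{(j)}\|_\VV,\qquad \tilde e_j=\sum_{l\leq j}\la^{j-l}e_l .
\]
For $j\leq k$, differentiating \eqref{shell} gives
\begin{equation}\label{diff}
My^{(j+2)}+Ay^{(j)}=f^{(j)}+\pi_0^{(j)}\mathbf e-\sum_{i=1}^j\binom ji\big(M^{(i)}y^{(j+2-i)}+A^{(i)}y^{(j-i)}\big).
\end{equation}
We pair this with $y^{(j+1)}$, which is orthogonal to $\mathbf e$. The left side gives
\[
\frac12\frac d{dt}\Big(\langle My^{(j+1)},y^{(j+1)}\rangle+\langle Ay^{(j)},y^{(j)}\rangle\Big)+O(e_j^2),
\]
and the quantity in parentheses is comparable to $e_j^2$. By \eqref{MA}, the term with $M^{(i)}$ contributes $O(\la^{i-1}e_{j+1-i}e_j)=O(\tilde e_je_j)$. For the term with $A^{(i)}$ we write
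\begin{align*}
\langle A^{(i)}y^{(j-i)},y^{(j+1)}\rangle={}&\frac d{dt}\langle A^{(i)}y^{(j-i)},y^{(j)}\rangle\\
&-\langle A^{(i+1)}y^{(j-i)},y^{(j)}\rangle-\langle A^{(i)}y^{(j-i+1)},y^{(j)}\rangle .
\end{align*}
The last two terms are $O(\tilde e_je_j)$. Since $y$ is flat, the first one integrates to
\[
O\big(\la^{i-1}\|y^{(j-i)}(t)\|_\VV\,e_j(t)\big)=O\Big(e_j(t)\int_0^t\tilde e_j\,ds\Big).
\]
Altogether,
\[
\sup_{[0,t]}e_j\lesssim\int_0^t\big(\|f^{(j)}\|_{L^2}+\tilde e_j\big)\,ds .
\]
We multiply by $\la^{k-j}$, sum over $j\leq k$, and apply Gronwall's inequality to obtain
\begin{equation}\label{time-bd}
\tilde e_k(t)\lesssim I(t).
\end{equation}

\medskip
\emph{Step 2: Spatial derivatives.}
We claim that
\begin{equation}\label{space-bd}
\la^{k-j-m}\|y^{(j)}(t)\|_{\VV^m}\lesssim I(t),\qquad j+m\leq k .
\end{equation}
For $m=0$ this is \eqref{time-bd}. We argue by induction on $m$ and, for fixed $m\geq1$, on $j$.

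Write $|y|_{m,\VV}=|X|_{m,1}+|w|_{m,2}$ and $\VV_*^m=H^{m-1}\times H^{m-2}$. The maps $\jj:\VV^m\to H^m$ and $\jj^*:H^m\to\VV_*^m$ are bounded. Commuting $m$ covariant derivatives through $A=\jj^*\mathsf A\jj$ and using Lemma~\ref{l:garding}, we obtain the elliptic estimate
\[
\|y\|_{\VV^m}\lesssim\|Ay\|_{\VV_*^m}+\sum_{l=1}^m\|\mathsf A\|_{C^l}\|y\|_{\VV^{m-l}}
\lesssim\|Ay\|_{\VV_*^m}+\la|y|_{m-1,\VV}.
\]
Also $\|A^{(i)}y\|_{\VV^m_*}\lesssim\la^i|y|_{m,\VV}$, by \eqref{mult}. Pairing \eqref{diff} with $\mathbf e$ shows that
\begin{equation}\label{pi0}
|\pi_0^{(j)}|\lesssim\|f^{(j)}\|_{L^2}+\tilde e_{j+1}.
\end{equation}
Thus \eqref{diff} implies
\begin{align*}
\|y^{(j)}\|_{\VV^m}\lesssim{}&\|f^{(j)}\|_{H^{m-1}}+\tilde e_{j+1}+\la|y^{(j)}|_{m-1,\VV}
+\sum_{i=1}^j\la^i|y^{(j-i)}|_{m,\VV}\\
&+\sum_{i=0}^j\la^i|y^{(j+2-i)}|_{m-1,0}.
\end{align*}
Multiply by $\la^{k-j-m}$. The first term on the right is then at most $\|f(t)\|_{k-1,0}$, which is at most $I(t)$ because $f$ is flat. The second is covered by \eqref{time-bd}, and the next two by the induction hypothesis. In the last sum we use
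\[
|y^{(j+2-i)}|_{m-1,0}\lesssim\la^{m-1}e_{j+1-i}+|y^{(j+2-i)}|_{m-2,\VV},
\]
where the second term is absent if $m=1$. After multiplication by $\la^{k-j-m+i}$, these two terms are covered by \eqref{time-bd} and by the induction hypothesis, respectively. This proves \eqref{space-bd}.

The bound for $\|y\|_{k,1}$ is contained in \eqref{space-bd}. For $\|y_t\|_{k,0}$ we use \eqref{time-bd} when there are no spatial derivatives, and $\|y^{(j+1)}\|_{H^m}\leq\|y^{(j+1)}\|_{\VV^{m-1}}$ otherwise. Together with \eqref{pi0}, this gives \eqref{shell-bd}.

\medskip
\emph{Step 3: Existence.}
We use Galerkin's method in the closed subspace of $\VV$ defined by $\int_\Si w\,dS=0$. This space is independent of time. The approximate solutions with zero data are flat, and Step~1 applies to them for every $k$. A subsequence therefore converges to a flat $y\in C^\infty([0,T];\VV)$ which solves \eqref{shell} weakly, for some flat $\pi_0$. Elliptic regularity for $A$, applied to \eqref{diff} in the same order as in Step~2, shows that $y$ is smooth.
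\end{proof}

\subsection{The full linear problem}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
\emph{Step 1: Reduction to $f_3=0$.}
By \eqref{lin-c}, every flat solution satisfies $\int_\Si w\,dS=\int_0^t\int_\Om f_3$. Let $w^\sharp(t)$ be the spatially constant function with this integral. Let $V^\sharp=\nab\psi$, where
\[
\Delta\psi=f_3\ \text{ in }\Om,\qquad \pa_\nu\psi=\sigma[w^\sharp]\ \text{ on }\Si,\qquad\pa_\nu\psi=0\ \text{ on }\Gamma .
\]
We subtract $(0,w^\sharp)$ from $y$ and $V^\sharp$ from $V$. These corrections, and the resulting changes in $f_1$ and $f_2$, are flat and obey bounds of the form \eqref{tame}. So we may assume that $f_3=0$ and $\int_\Si w\,dS=0$.

\medskip
\emph{Step 2: Solving the coupled system.}
By Proposition~\ref{p:fluid}, the system \eqref{lin} is now equivalent to
\begin{equation}\label{reduced}
My_{tt}+Ay=\RR(y,f_2)\,\mathbf e+O_1(y)+f_1+\pi_0\,\mathbf e,\qquad\int_\Si w\,dS=0,
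\end{equation}
where $\pi_0$ is the free function of time in the pressure. Given $y$ on the right side, Proposition~\ref{p:shell} produces a solution $\tilde y$ on the left side. By \eqref{first}, \eqref{fluid-bd} and \eqref{shell-bd},
\[
\sup_{[0,t]}\NN_k(\tilde y)\lesssim\int_0^t\sup_{[0,s]}\big(\NN_k(y)+\|f_1\|_{k,0}+\|f_2\|_{k,0}\big)\,ds .
\]
This is an estimate of Volterra type. Picard iteration thus converges on $[0,T]$, for every $k$, to the unique flat solution of \eqref{reduced}.

\medskip
\emph{Step 3: The tame bound.}
Gronwall's inequality gives
\[
\sup_{[0,\tau]}\NN_k(y)\lesssim\sup_{[0,\tau]}\big(\|f_1\|_{k,0}+\|f_2\|_{k,0}\big)
\lesssim\|(f_1,f_2)\|_{C^k_\tau}+\la^k\|(f_1,f_2)\|_{C^0_\tau}.
\]
The interpolation in the last step is uniform in $\tau$, since flat functions extend by zero to $[-1,\tau]$. The bounds \eqref{fluid-bd} and \eqref{shell-bd} control $V$, $\pi$ and $\pi_0$ by the same quantity. We recover $\xi=Ry$, and then $\dot C$ from \eqref{V}. By Lemma~\ref{l:good}, $\dot C$ is tangent to $\pa\Om$. Since $\la^k=1+\|U\|_{C_T^{k+r_0+5}}$, Sobolev embedding yields \eqref{tame} with a fixed loss $r$.
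\end{proof}

\section{Well-posedness in the fixed domain}\label{s:lwp}

We now combine Theorem~\ref{t:lin} with Lemma~\ref{l:formal} to prove the main results.

\subsection{The inverse function theorem}
We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}. Let $\mathcal F$ be a smooth tame map between open subsets of tame Fr\'echet spaces. Suppose that $\mathcal F'(U)$ is invertible for each $U$, and that $(U,f)\mapsto\mathcal F'(U)^{-1}f$ is continuous and tame. Then $\mathcal F$ is locally invertible, and its local inverses are smooth.

Let $\mathfrak X$ be the space of smooth triples $(F-\id,C,q)$ on $[0,T]$ satisfying \eqref{tangent}, and let $\mathfrak X_0$ be its subspace of flat triples. Let $\mathfrak Y_0$ be the space of flat right hand sides. We grade these spaces by the norms $C^k_T$.

All three are tame, as tame direct summands of spaces of smooth sections over closed manifolds \cite[Section II.1.3]{Ham}. Indeed, Seeley's extension operator removes the boundaries. Subtracting an extension of $C\cdot\nu$ projects onto \eqref{tangent}. Among functions on $[-1,T]$, subtracting the Seeley extension of the restriction to $[-1,0]$ projects onto the flat ones.

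The map $\PP$ is built from nonlinear differential operators, a trace and $\mathcal E$, so it is smooth and tame. Consider
\[
\mathcal F(U,H)=\big(U,\ \PP(U+H)-\PP(U)\big),
\]
defined on the open subset of $\mathfrak X\times\mathfrak X_0$ where $U$ and $U+H$ are admissible, with values in $\mathfrak X\times\mathfrak Y_0$. Its derivative is triangular, with diagonal entries the identity and $\PP'(U+H):\mathfrak X_0\to\mathfrak Y_0$. By Theorem~\ref{t:lin} it has a tame inverse. The inverse is continuous, by \eqref{tame} and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. We conclude:

\begin{lemma}\label{l:NM}
Let $U_*$ be admissible on $[0,T]$. For $(U,f)$ near $(U_*,0)$ in $\mathfrak X\times\mathfrak Y_0$, there is a flat $H=H(U,f)$ such that $U+H$ is admissible and
\[
\PP(U+H)=\PP(U)+f .
\]
The map $H$ is continuous, and $H(U_*,0)=0$.
\end{lemma}

\subsection{Existence}
We use the time translation argument of Hamilton \cite{Ham2}. Let $U_*$ be given by Lemma~\ref{l:formal}a), and extend $f_*=\PP(U_*)$ by zero to negative times. As $\tau\downarrow0$,
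\[
f_\tau(t):=f_*(t-\tau)-f_*(t)\longrightarrow0\quad\text{in }\mathfrak Y_0 .
\]
For small $\tau$, the triple $U=U_*+H(U_*,f_\tau)$ has the prescribed data and satisfies $\PP(U)(t)=f_*(t-\tau)$. So it is an admissible solution on $[0,\tau]$, and $u=v\circ\Phi^{-1}$, $p=q\circ\Phi^{-1}$ solve \eqref{main}. From now on we call this time $T$.

\subsection{Uniqueness}
Consider two smooth solutions with the same data. On a short interval both are represented by admissible triples $U_1,U_2$, and $H=U_2-U_1$ is flat by Lemma~\ref{l:formal}a). The operator $\PP$ has order four, so Taylor's formula gives
\[
\PP'(U_1)H=f,\qquad \|f\|_{C^r_\tau}\lesssim\|H\|^2_{C^{r+4}_\tau}\lesssim\|H\|_{C^0_\tau}\|H\|_{C^{2r+8}_\tau},
\]
uniformly for small $\tau$. By \eqref{tame} with $k=0$,
\[
\|H\|_{C^0_\tau}\lesssim\|H\|_{C^0_\tau}\|H\|_{C^{2r+8}_\tau}.
\]
The last factor tends to zero with $\tau$. Hence $H=0$ on a short interval.

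The solution constructed above is strongly elliptic on all of $[0,T]$. If another solution agrees with it up to a time $t_0<T$, we take $\Om_{t_0}$ as the reference domain, transfer $W$ and $\varrho$ to it by $F(t_0)$, and repeat the argument. So the two solutions agree on $[0,T]$. The same reasoning applies to any admissible solution.

\subsection{Continuous dependence on the initial data}
Let $U_*$ be an admissible solution on $[0,T]$, and let a sequence of compatible data converge to its data. Take $U_j\to U_*$ from Lemma~\ref{l:formal}b). Then $\PP(U_j)\to0$ in $\mathfrak Y_0$. For large $j$,
\[
U_j+H\big(U_j,-\PP(U_j)\big)
\]
is an admissible solution on $[0,T]$ with the $j$-th data, and these solutions converge to $U_*$ in $C^\infty$. Thus the set of data having an admissible solution on $[0,T]$ is open, and the solution map is continuous on it. This completes the proof of Theorem~\ref{t:main}.

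\subsection{Two fluids, or no fluid}

\begin{proof}[Proof of Theorem~\ref{t:two}]
For b), we delete the fluid unknowns. The Taylor series at $t=0$ is read off from the equation. Proposition~\ref{p:shell} holds with $M=\mathsf m$, without the constraint and without $\pi_0$, by the same proof. The rest of the argument is unchanged.

For a), we extend $F-\id$ to both sides of $\Si$ and use the unknowns $(F,C^\pm,q^\pm)$, normalized by $\int_{\Om^-}q^-\,dx=0$. The container has fixed volume. So for arbitrary $F$ and $C^\pm$,
\begin{equation}\label{total}
\sum_\pm\Big(\int_{\Om^\pm}(J_t+\dv C^\pm)\,dx-\int_{\pa\Om^\pm}C^\pm\cdot\nu^\pm\,dS\Big)=0 .
\end{equation}
Accordingly, we restrict $\mathfrak Y_0$ by the condition $\int_{\Om^+}f_3^++\int_{\Om^-}f_3^-=0$. Two further changes are needed.

First, \eqref{robin} is replaced by the transmission problem with quadratic form
\[
\sum_\pm\frac1{\rho^\pm}\int_{\Om^\pm}K\nab q^\pm\cdot\nab q^\pm\,dx+\int_\Si\frac{|N|^2}{\varrho}(q^+-q^-)^2\,dS .
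\]
Its kernel consists of the common constants, which are removed by the normalization. Its one solvability condition is the $(j+1)$-st time derivative of \eqref{total}.

Second, in the linearized problem the outward fluxes are $\pm\big(w_t+\dv_\Si(wc^\pm)\big)$. By the restriction on $f_3^\pm$, the same $w^\sharp$ serves for both fluids. Proposition~\ref{p:fluid}, applied on each side, gives
\[
(\pi^+-\pi^-)|_\Si=-(\rho^+\GG^++\rho^-\GG^-)w_{tt}+\RR+\pi_0(t),
\]
with $\RR$ bounded as in \eqref{fluid-bd}. The total added mass is again symmetric and nonnegative, and it satisfies \eqref{G-bd}. Hence Proposition~\ref{p:shell} determines $y$ and $\pi_0$, and the normalization fixes the remaining function of time. Theorem~\ref{t:lin} and the arguments of this section then apply as before.
\end{proof}

\section{The loss of ellipticity}

Finally, we show that strong ellipticity cannot be removed from Theorem~\ref{t:main}.

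\begin{proof}[Proof of Proposition~\ref{p:ill}]
Let $\T=\R/2\pi\mathbb Z$. We look for solutions of the form
\[
F=(x+\psi(t,x),\,x_2,\,0),\qquad u=0,\qquad p=0,
\]
where $x=x_1$. The shell slides in its own plane, so the fluid equations and the boundary conditions hold. We have $b=\bar b=0$, hence $W_b=0$. Also $W=\kappa(g_{11}-\ell^2)^2$ for a constant $\kappa>0$, where $g_{11}=(1+\psi_x)^2$. The stress $W_g$ is diagonal and independent of $x_2$. Therefore the shell equation reduces to
\[
\psi_{tt}=4\kappa\,\pa_x\big[(g_{11}-\ell^2)(1+\psi_x)\big].
\]
With $\mu^2=4\kappa(\ell^2-3)>0$, this reads
\begin{equation}\label{elliptic}
\psi_{tt}+\mu^2\psi_{xx}=\kappa\,\pa_x\big(12\psi_x^2+4\psi_x^3\big),
\end{equation}
which is elliptic when $\psi_x$ is small.

We solve \eqref{elliptic} on $(-\infty,0]\times\T$ with $\psi(0,x)=\epsilon\sin x$, among functions that are odd in $x$ and satisfy $e^{-\mu t/2}\psi\in H^4$. After conjugation by the weight, the left side with zero boundary values corresponds to the form
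\[
\|\varphi_t\|_{L^2}^2+\mu^2\|\varphi_x\|_{L^2}^2-\tfrac14\mu^2\|\varphi\|_{L^2}^2,
\]
which is coercive on odd functions. So the linear Dirichlet problem is an isomorphism from the weighted space $H^4$ onto the weighted space $H^2$ times $H^{7/2}(\T)$. The right side of \eqref{elliptic} preserves oddness and is a smooth map, vanishing to second order, from weighted $H^4$ to weighted $H^2$. For small $\epsilon>0$, the implicit function theorem gives a solution $\Psi$ with $\Psi_x$ small. By Schauder estimates, $\Psi$ is smooth and all its derivatives are $O(e^{\mu t/2})$.

Now set $t_j=j^{-1/2}$ and
\[
\psi_j(t,x)=j^{-1}\Psi\big(j(t-t_j),\,jx\big),\qquad 0\leq t\leq t_j .
\]
These functions also solve \eqref{elliptic}. Their Cauchy data at $t=0$ are $O(j^me^{-\mu\sqrt j/2})$ in $C^m$ for every $m$, while $\pa_x\psi_j(t_j,x)=\epsilon\cos jx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

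\bibitem{AS} D.~M. Ambrose and M.~Siegel, \emph{Well-posedness of two-dimensional hydroelastic waves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017), 529--570.

\bibitem{BMSS} D.~Breit, P.~R. Mensah, S.~Schwarzacher and P.~Su, \emph{Well-posedness theorems in fluid-structure interaction: perfectly elastic shells}, arXiv:2605.14357.

\bibitem{CGN} P.~Causin, J.-F. Gerbeau and F.~Nobile, \emph{Added-mass effect in the design of partitioned algorithms for fluid-structure problems}, Comput. Methods Appl. Mech. Engrg. \textbf{194} (2005), 4506--4527.

\bibitem{CCS} C.~H.~A. Cheng, D.~Coutand and S.~Shkoller, \emph{Navier--Stokes equations interacting with a nonlinear elastic solid shell}, arXiv:math/0611670.

\bibitem{CS} C.~H.~A. Cheng and S.~Shkoller, \emph{The interaction of the 3D Navier--Stokes equations with a moving nonlinear Koiter elastic shell}, SIAM J. Math. Anal. \textbf{42} (2010), 1094--1155.

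\bibitem{Cia} P.~G. Ciarlet, \emph{Mathematical Elasticity, Vol. III: Theory of Shells}, North-Holland, 2000.

\bibitem{DH} C.~M. Dafermos and W.~J. Hrusa, \emph{Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics}, Arch. Rational Mech. Anal. \textbf{87} (1985), 267--292.

\bibitem{Ham} R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{Ham2} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{KSS} M.~Kampschulte, S.~Schwarzacher and G.~Sperone, \emph{Unrestricted deformations of thin elastic structures interacting with fluids}, arXiv:2206.08047.

\bibitem{Koi} W.~T. Koiter, \emph{On the nonlinear theory of thin elastic shells I--III}, Nederl. Akad. Wetensch. Proc. Ser. B \textbf{69} (1966), 1--54.

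\bibitem{KT} I.~Kukavica and A.~Tuffaha, \emph{A free boundary inviscid model of flow-structure interaction}, J. Differential Equations \textbf{413} (2024).

\bibitem{KTX} I.~Kukavica, A.~Tuffaha and Q.~Xu, \emph{Euler immersion}, arXiv:2606.06654.

\bibitem{Lan} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. \textbf{18} (2005), 605--654.

\bibitem{Lin} H.~Lindblad, \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary}, Ann. of Math. (2) \textbf{162} (2005), 109--194.

\bibitem{LA} S.~Liu and D.~M. Ambrose, \emph{Well-posedness of two-dimensional hydroelastic waves with mass}, J. Differential Equations \textbf{262} (2017), 4656--4699.

\bibitem{MS} B.~Muha and S.~Schwarzacher, \emph{Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions}, arXiv:1906.01962.

\bibitem{PT} P.~I. Plotnikov and J.~F. Toland, \emph{Modelling nonlinear hydroelastic waves}, Philos. Trans. Roy. Soc. A \textbf{369} (2011), 2942--2956.

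\bibitem{WY} Z.~Wang and J.~Yang, \emph{Energy estimates and local well-posedness of 3D interfacial hydroelastic waves between two incompressible fluids}, J. Differential Equations \textbf{269} (2020).

\end{thebibliography}

\end{document}
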